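\documentclass[reprint,amsmath,amssymb,aps,prd,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Color screening beyond leading order from weak to strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the hard color screening masses of hot QCD matter, along and across an external magnetic field, at next-to-leading order. The expansion through $g^4$, which was recently evaluated numerically, loses this accuracy when the gluon mass $M$ generated by the lowest Landau level, $M^2=g^2\sum_f|q_fB|/(4\pi^2)$, becomes comparable with the temperature. We sum the missing terms to all orders in $M/T$. Each Matsubara mode contributes an elementary function, and the result holds from zero field up to the threshold $M=4\pi T$. At $M=2\pi T$ the new terms are two to three times as large as the leading thermal gluon contribution and have the opposite sign. We also reduce the two-loop term at arbitrary field to one scalar integral, evaluate it in closed form at weak and strong field, and prove that at zero density the order-$g^4$ mass is larger across the field than along it for every field strength.
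\end{abstract}
\maketitle

\section{Introduction}

A static color charge in a quark-gluon plasma is screened over a distance set by the inverse Debye mass, and this distance determines which quarkonium states can survive~\cite{Matsui}. Beyond leading order the mass has two parts. The hard part comes from quarks and nonstatic gluons and is perturbative. Without a magnetic field it is known through order $g^4$ at any density~\cite{Braaten,Vuorinen,Laine}. The soft part comes from static gluons and is fixed by the hard mass and the three-dimensional coupling $g^2T$~\cite{Rebhan,Arnold}. An external magnetic field acts only on quarks, so its effect is first of all a question about the hard part.

Huang, Zhao and Zhuang obtained the one-loop mass for arbitrary field strength~\cite{Huang} and later at finite density~\cite{Huang2}. The corresponding QED result is due to Alexandre~\cite{Alexandre}. Recently Haque carried the calculation to order $g^4$ at fixed $eB/T^2$~\cite{Haque}. He generated the two-loop term from the exchange graph in a constant $A_0$ background, included the directional splitting and the mixing of $A_0$ with the chromomagnetic field, and evaluated the result numerically for $eB/T^2\le4$. An expansion at fixed $eB/T^2$ does not, however, cover strong fields. The lowest Landau level (LLL) gives the gluon a mass~\cite{Miransky,Hattori}
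\begin{equation}
M^2={g^2\over4\pi^2}\sum_f|q_fB|,
\label{M}
\end{equation}
and a quark loop inserted in a thermal gluon line then costs a factor $M^2/(2\pi T)^2$ instead of $g^2$. For $M\sim T$, graphs with any number of loops are as large as the two-loop graph.

In this paper we sum these graphs and obtain a formula, Eq.~(\ref{main}), that is accurate at next-to-leading order from $B=0$ up to $M=4\pi T$. We first recall the quark propagator and the one-loop polarization. We then reduce the two-loop polarization, with all Landau levels included, to a single scalar integral, and after that we carry out the resummation. Finally we assemble the screening masses, find their weak- and strong-field limits in closed form, and prove the sign of the splitting. The framework at order $g^4$ is that of Ref.~\cite{Haque}. To our knowledge the resummation, the scalar reduction, the closed two-loop limits of the masses and the sign proof are new.

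\section{Quark propagator}

We consider Euclidean $SU(N_c)$ gauge theory with $N_f$ massless flavors of charges $q_f$ and chemical potentials $|\mu_f|<\pi T$, in a field $B>0$ along $z$. We use $d=3-2\epsilon$ spatial dimensions and the $\overline{\rm MS}$ scale $\Lambda$, and write $\sum_p=T\sum_{p_0}\int d^d{\bm p}/(2\pi)^d$. For one flavor let $b=|q_fB|$, $u=bs$ and $t=\tanh u$. Apart from the Schwinger phase, which cancels in a loop of two propagators, the quark propagator is $-i\cN(p)$ with~\cite{Schwinger}
\begin{equation}
\cN(p)=\int_0^\infty ds\,e^{-sp_\parallel^2-tp_\perp^2/b}\left[(\gamma\cdot p)_\parallel(1+\sigma t)+(\gamma\cdot p)_\perp(1-t^2)\right].
\label{prop}
\end{equation}
Here $\sigma=\pm i\gamma_1\gamma_2$ according to the sign of the charge, $\perp$ denotes the $xy$ plane, and $\parallel$ denotes the other directions. Setting $t=1$ gives the LLL part $\cN_L$. The remainder $\cN_H$ has poles only at $p_\parallel^2=-2nb$ with $n\ge1$, and so falls off as $e^{-\sqrt{2b}|x_\parallel|}$ in coordinate space.

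A constant diagonal field $A_0$ shifts the frequency of a quark of color $i$ to $p_0=(2n+1)\pi T+a$, with $a=-i\mu_f+g(A_0)_{ii}$. We calculate for real $|a|<\pi T$ and continue to $a=-i\mu_f$ at the end. The medium enters through the longitudinal heat kernel
\begin{equation}
h(s)={T\over(4\pi s)^{(d-2)/2}}\sum_{p_0}e^{-sp_0^2}={1\over(4\pi s)^{1-\epsilon}}\sum_{n=-\infty}^\infty(-1)^ne^{ina/T-n^2/(4sT^2)} .
\label{h}
\end{equation}
Primes will denote $s$ derivatives and dots $a$ derivatives. Inserting $p_0^2$ in the frequency sum turns $h$ into $-h'-(d-2)h/(2s)$. With $\xi=a/(2\pi T)$, the two standard integrals we need are
\begin{equation}
{1\over4\pi}\int{ds\over s}\,h=J_0=-{T^2\over24}+{a^2\over8\pi^2},\qquad
4\pi\int ds\,h={1\over\epsilon}+\ell_f,\qquad
\ell_f=2\ln{\Lambda\over4\pi T}-\psi(\tfrac12+\xi)-\psi(\tfrac12-\xi).
\label{basic}
\end{equation}

\section{One-loop gluon polarization}

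We work in background Feynman gauge~\cite{Abbott}. At fixed $b/T^2$, the hard modes generate the static quadratic action
\begin{equation}
\tfrac12A_0^c\left[{\bm k}^2+g^2\cA+g^4\cB+g^2z_\parallel k_z^2+g^2z_\perp k_\perp^2\right]A_0^c+g^2\nu A_0^cF_{12}^c+\tfrac14F_{ij}^cF_{ij}^c+\cdots .
\end{equation}
A wave along $z$ has $F_{12}=0$. For a transverse wave, eliminating $F_{12}$ adds $-g^4\nu^2$ to the bracket. The poles ${\bm k}^2=-m_\alpha^2$ in the two directions $\alpha=\parallel,\perp$ are therefore~\cite{Haque}
\begin{equation}
m_\alpha^2\big|_{g^4}=g^2\cA+g^4\left(\cB-\cA z_\alpha-\nu^2\delta_{\alpha\perp}\right).
\label{strict}
\end{equation}
In this gauge $\cA$, $\cB$ and $\nu$ are finite, and coupling renormalization removes the pole of $z_\alpha$. Each coefficient is a sum of a gluon part and one part for each flavor. The gluon parts follow from Eqs.~(2.23)--(2.25) of Ref.~\cite{Laine},
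\begin{equation}
\cA_G={N_cT^2\over3},\qquad z_G=-{N_c(11\ell_g-1)\over48\pi^2},\qquad \cB_G={N_c^2T^2\over24\pi^2},\qquad \ell_g=2\ln{\Lambda e^{\gamma_E}\over4\pi T}.
\label{glue}
\end{equation}

The quark loop is $\Pi_{00}=(g^2/2)\sum_p{\rm tr}[\gamma_0\cN(p)\gamma_0\cN(q)]$ with $q=p-k$. For proper times $s_1$ and $s_2$ the trace is $4[(p_0^2-p_zq_z)(1+t_1t_2)-p_\perp\!\cdot q_\perp(1-t_1^2)(1-t_2^2)]$, where $z$ includes the extra dimensions. We define
\begin{equation}
s=s_1+s_2,\qquad \eta={s_1s_2\over s},\qquad \rho={\sinh u_1\sinh u_2\over b\sinh u},\qquad C=b\coth u .
\end{equation}
The Gaussian integrations give (compare Ref.~\cite{Alexandre})
\begin{equation}
\Pi_{00}={g^2\over2\pi}\int ds_1ds_2\,e^{-\eta k_z^2-\rho k_\perp^2}\left\{C\left[-h'+{2-d+\eta k_z^2\over s}\,h\right]+C'(1-\rho k_\perp^2)h\right\}.
\label{oneloop}
\end{equation}
At fixed $s$ one has $\int ds_1\,\eta=s^2/6$ and $\int ds_1\,\rho=(sC-1)/(2b^2)$. We expand in $k$, integrate $h'$ by parts, and separate the zero-field terms with (\ref{basic}). This gives
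\begin{equation}
\cA_f=-4J_0+{1\over\pi}\int{ds\over s}\,h\left(1-{u^2\over\sinh^2u}\right),\qquad
z_\alpha^f={\ell_f-1\over24\pi^2}+{1\over2\pi}\int ds\,h\left[\kappa_\alpha(u)-{1\over3}\right],
\label{Az}
\end{equation}
with the kernels
\begin{equation}
\kappa_\parallel={u^2\over3\sinh^2u},\qquad
\kappa_\perp={2u\coth u\over\sinh^2u}-{3\over2\sinh^2u}-{\coth u\over2u}.
\label{kappa}
\end{equation}
The $-1$ in $z_\alpha^f$ arises because in $d$ dimensions both kernels tend to $(1-\epsilon)/3$ as $u\to0$. The coefficient $\cA_f$ is the result of Ref.~\cite{Huang}.

The one-loop potential of one quark color is $(2\pi)^{-1}\int ds\,Ch/s$. A diagonal chromomagnetic field shifts $q_fB$ by $g(F_{12})_{ii}$, so the mixed derivative of this potential in $a$ and $b$ gives, up to an irrelevant overall sign,
\begin{equation}
\nu=\sum_f{\sgn q_f\over4\pi}\int{ds\over s}\left(\coth u-{u\over\sinh^2u}\right)\dot h .
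\label{nu}
\end{equation}
This is imaginary for real $\mu_f$ and vanishes at zero density.

\section{Two-loop gluon polarization}

The coefficient $\cB_f$ is the curvature in $A_0$ of the exchange graph,
\begin{equation}
V_2={g^2\over2}\sum_{ij}T^c_{ij}T^c_{ji}\sum_{pq}{{\rm tr}[\gamma_\mu\cN(p)\gamma_\mu\cN(q)]\over(p-q)^2}=-4g^2\sum_{ij}T^c_{ij}T^c_{ji}F(a_i,a_j).
\end{equation}
We use $\gamma_\mu\gamma_\nu\gamma_\mu=(1-d)\gamma_\nu$ and, for longitudinal $\nu$, $\gamma_\mu\gamma_\nu\sigma\gamma_\mu=(5-d)\gamma_\nu\sigma$. Then
\begin{equation}
F=\sum_{pq}\int ds_1ds_2\,{p_\parallel\!\cdot q_\parallel(1-t_1t_2)+p_\perp\!\cdot q_\perp(1-t_1^2)(1-t_2^2)\over(p-q)^2}\,
e^{-s_1p_\parallel^2-s_2q_\parallel^2-(t_1p_\perp^2+t_2q_\perp^2)/b}.
\label{F}
\end{equation}
We have dropped a term proportional to $\epsilon\,t_1t_2\,p_\parallel\!\cdot q_\parallel$. Its factor $t_1t_2$ makes all subgraphs convergent, and its overall divergence does not depend on $a_1$ or $a_2$. We have also set the prefactor $(d-1)/2$ to one, because the $a$-dependent part of $F$ will turn out to be finite. Since $T^c_{ij}T^c_{ji}=(1-\delta_{ij}/N_c)/2$ and $A_0$ is traceless,
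\begin{equation}
\cB_f=2N_cF_{12}-2C_FF_{++},\qquad C_F={N_c^2-1\over2N_c}.
\label{Bf}
\end{equation}
From here on the subscripts $12$ and $++$ denote the derivatives $\partial_{a_1}\partial_{a_2}$ and $(\partial_{a_1}+\partial_{a_2})^2$ at $a_1=a_2=a$.

We give the gluon a proper time $s_3$ and introduce the longitudinal kernel
\begin{equation}
K={T^2\over(16\pi^2\Delta)^{(d-2)/2}}\sum_{p_0q_0}e^{-s_1p_0^2-s_2q_0^2-s_3(p_0-q_0)^2},\qquad \Delta=s_1s_2+s_3(s_1+s_2).
\end{equation}
Under the integral $2p_\parallel\!\cdot q_\parallel$ acts on $K$ as $-\mathcal D$, where $\mathcal D=\partial_{s_1}+\partial_{s_2}-\partial_{s_3}$. The transverse Gaussian integrals give
\begin{equation}
16\pi^2F=\int d^3s\left[-{b^2\cosh(u_1-u_2)\over2\Theta}\,\mathcal DK+{b^4s_3\over\Theta^2}K\right],\qquad
\Theta=\sinh u_1\sinh u_2+bs_3\sinh u .
\end{equation}
We integrate the first term by parts, using
\begin{equation}
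\mathcal D\Theta=2b^2s_3\cosh u,\qquad \cosh(u_1-u_2)\cosh u=1+\sinh^2u_1+\sinh^2u_2 .
\end{equation}
The $1$ cancels the second term. On each boundary $s_i=0$ the kernel $K$ factorizes into one-loop kernels. We obtain
\begin{equation}
F={1\over2}\left[(J_1+J_2)I-J_1J_2+L_1L_2\right]-{b^2\over16\pi^2}\int d^3s\,{\chi\,s_3\over(s_3+\rho)^2}\,K,\qquad
\chi={\sinh^2u_1+\sinh^2u_2\over\sinh^2u},
\label{reduction}
\end{equation}
where $J_i=J(a_i)$, $L_i=L(a_i)$, $\delta=a_1-a_2$, and
\begin{equation}
J=J_0+{1\over4\pi}\int{ds\over s}(u\coth u-1)h,\qquad L={b\over4\pi}\int ds\,h,\qquad
I={T^2\over12}-{T|\delta|\over4\pi}+{\delta^2\over8\pi^2}.
\end{equation}
Equation (\ref{reduction}) contains all Landau levels and has no momenta left in the numerator.

Terms odd in $|\delta|$ come from a static gluon with momentum of order $\delta$. They belong to the soft part and are omitted from $\cB_f$, but they provide a check at arbitrary field. The region $s_3\to\infty$, together with $b^2\int ds_1\chi=C+sC'$ at fixed $s$, shows that the term linear in $|\delta|$ is $T|\delta|\cA_f/(16\pi)$. This is exactly the insertion of the one-loop mass in the static $A_0$ loop.

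The derivatives in (\ref{Bf}) are now
\begin{align}
F_{++}&=\ddot J\left({T^2\over12}-J\right)-\dot J^2+\dot L^2-{b^2\over16\pi^2}\int d^3s\left[{\chi s_3K_{++}\over(s_3+\rho)^2}-{s_3h(s_1+s_3)\ddot h(s_2)\over(s_1+s_3)^2}-{s_3h(s_2+s_3)\ddot h(s_1)\over(s_2+s_3)^2}\right],\nonumber\\
F_{12}&=-{J\over4\pi^2}-{\dot J^2-\dot L^2\over2}-{b^2\over16\pi^2}\int d^3s\,\chi\left[{s_3K_{12}\over(s_3+\rho)^2}-{Th(s_1+s_2)\over\sqrt{\pi s_3}}\right].
\label{finite}
\end{align}
In the first line we have written $L\ddot L$ as the two subtraction terms, which is an identity in any $d$. In the second line the subtraction is a pure power of $s_3$ and vanishes in dimensional regularization.

Both lines converge at $d=3$. For $s_1,s_3\to0$ one has $\chi\to1$, $\rho\to s_1$ and $K\to h(s_1+s_3)h(s_2)$, with exponentially small dependence on $a_1$. The logarithmic divergence of this region is thus absent from $F_{12}$ and subtracted in $F_{++}$, and the same holds for $1\leftrightarrow2$. For $s_1,s_2\to0$ the integrands grow only as $1/(s_1+s_2)$. When all three proper times are small, the dependence of $K$ on $a_1$ and $a_2$ is exponentially small. Large $s_1$ and $s_2$ are cut off by the fermion frequencies, and at large $s_3$ the subtracted integrands fall as $s_3^{-3/2}$.

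\section{Resummed gluon polarization}
\label{sec:resum}

We now count $M\sim T$, so that $b\sim T^2/g^2$. For gluon fields varying on the scale $T$, the quark determinant can be expanded in $1/b$. Its leading term describes $b/(2\pi)$ two-dimensional massless quarks per unit transverse area and is as large as the Yang--Mills action. The two together form the tree-level action, whose static pole lies at ${\bm k}^2=-M^2$.

There are three possible corrections of relative order $g^2$. The first is the next term of the determinant, taken at tree level, which supplies $z_\alpha^f$. The second is one gluon loop with momentum of order $T$, with all the propagators and vertices of the tree-level action. The third is one gluon with momentum of order $\sqrt b$, and it vanishes for the following reasons. If this gluon joins two LLL lines, the Dirac trace is zero, as (\ref{F}) shows at $t_1=t_2=1$~\cite{Blaizot}. Otherwise it generates a local operator. A rescaling of the LLL kinetic term drops out of the determinant, and there is no local gauge-invariant gluon operator of dimension two. We confirm this below from the full two-loop graph. It remains to calculate the gluon loop.

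We absorb $g$ in the gauge field and let $P_\mu$ be the covariant momentum. At any temperature the current induced in two-dimensional massless quarks obeys covariant conservation and the anomaly equation~\cite{Schwinger2,Polyakov},
\begin{equation}
[P_0,j_0]+[P_z,j_z]=0,\qquad [P_0,j_z]-[P_z,j_0]=M^2[P_0,P_z].
\label{anomaly}
\end{equation}
For static fields the solution is $j_0=M^2A_0$ and $j_z=0$. Take a static diagonal background $A_0({\bm x})$. Diagonal fluctuations do not couple to it. An off-diagonal fluctuation $W_\mu$ with frequency $\omega=2\pi Tl$ sees $P_\mu=(\omega+\delta({\bm x}),{\bm p})$, where $\delta$ is a difference of two eigenvalues of $A_0$. Linearizing (\ref{anomaly}), we find that the off-diagonal current $\tilde j$ satisfies
\begin{equation}
P_0\tilde j_0+p_z\tilde j_z=M^2\delta\,W_0,\qquad P_0\tilde j_z-p_z\tilde j_0=M^2(\omega W_z-p_zW_0).
\end{equation}
Let $n$ be the unit time vector and $v_\pm=n\pm i\hat z$. The two equations combine into
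\begin{equation}
(v_\mp\!\cdot P)(v_\pm\!\cdot\tilde j)=M^2\left[(v_\mp\!\cdot P)W_0-\omega\,v_\mp\!\cdot W\right].
\end{equation}
For $\omega\ne0$ and small $\delta$ the operators $v_\pm\!\cdot P$ are invertible, so $\tilde j$ is determined uniquely. The fluctuation operator in background Feynman gauge is then
\begin{equation}
\mathcal O_{\mu\nu}=P^2\delta_{\mu\nu}+2[P_\mu,P_\nu]+M^2\left[n_\mu n_\nu-{\omega\over2}\sum_\pm{v_{\pm\mu}v_{\pm\nu}\over v_\pm\!\cdot P}\right].
\label{O}
\end{equation}
The last term contains all LLL vertices with two quantum gluons. It has the form of a hard thermal loop with only two velocities, as expected from the relation between such loops and two-dimensional determinants~\cite{Efraty}. One checks directly that $(\mathcal O_{\mu\nu}-P_\mu P_\nu)P_\nu=n_\mu(M^2-\nabla^2)\delta$. Pure gauge fluctuations therefore decouple when the background is on shell, and the correction to the pole does not depend on the gauge fixing.

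Each pair of colors contributes ${\rm Tr}\ln\mathcal O-2\,{\rm Tr}\ln P^2$ to the effective action. We denote the coefficient of $|\delta({\bm k})|^2$ by $X({\bm k})$. Summing over pairs and restoring $g$ gives $\Pi_{00}=g^2N_cX$. For $q=p-k$ we define
\begin{equation}
x=\omega^2+p_z^2,\qquad y=\omega^2+q_z^2,\qquad c={\omega^2\over xy},\qquad S={x+y+k_z^2\over2},\qquad e_p={\omega\hat z-p_zn\over\sqrt x}.
\end{equation}
The propagator is $\delta_{\mu\nu}/p^2+e_{p\mu}e_{p\nu}D_p$, with $D_p=(p^2+M^2)^{-1}-p^{-2}$. The first- and second-order vertices read from (\ref{O}) are
\begin{equation}
V=2\omega+2(kn^T-nk^T)+{M^2\omega\over2}\sum_\pm{v_\pm v_\pm^T\over(v_\pm\!\cdot p)(v_\pm\!\cdot q)},\qquad
U=1-{M^2\omega\over2}\sum_\pm{v_\pm v_\pm^T\over(v_\pm\!\cdot p)^2(v_\pm\!\cdot q)}.
\end{equation}
We have $v_\pm^2=0$ and $v_\pm\!\cdot e_p=\pm i\,v_\pm\!\cdot p/\sqrt x$. The last term of $V$ is therefore $M^2\omega/\sqrt{xy}$ times the reflection of the $(n,\hat z)$ plane that sends $e_p$ to $-e_q$. The contractions we need are ${\rm tr}\,U=d+1$, $e_pUe_p=1+M^2c$, and
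\begin{align}
{\rm tr}\,VV^T&=4(d+1)\omega^2+8k^2+2M^4c,\nonumber\\
|V^Te_p|^2&=4\omega^2+4k_z^2+4k_\perp^2p_z^2/x+cM^2(M^2-4S),\nonumber\\
(e_pVe_q)^2&=c\,(2S-M^2)^2 .
\end{align}
Including the ghosts,
\begin{equation}
X=\sum_p\left[{d-1\over p^2}+(1+M^2c)D_p-{{\rm tr}\,VV^T-8\omega^2\over2p^2q^2}-|V^Te_p|^2{D_p\over q^2}-{1\over2}(e_pVe_q)^2D_pD_q\right].
\label{Xoff}
\end{equation}

We now set $k^2=-M^2$, symmetrize the massless bubble in $p$ and $q$, and use $\omega^2S^2-(\omega^2+k_z^2)xy=-k_z^2p_z^2q_z^2$. The result, for any direction of ${\bm k}$, is
\begin{align}
X=\sum_p\bigg[&{d-2\over p^2}+{1\over p^2+M^2}+M^2cD_p-{2(d-3)\omega^2\over p^2q^2}
-{c\over2}{(x+y+k_\perp^2)^2\over p^2q^2}\nonumber\\
&-{c\over2}{(x+y+k_z^2-M^2)^2\over(p^2+M^2)(q^2+M^2)}
-{4p_z^2\over x}\,{k_\perp^2+k_z^2q_z^2/y\over(p^2+M^2)q^2}\bigg].
\label{Xon}
\end{align}
At $\omega=0$ the integrand is $(1+4M^2/q^2)/(p^2+M^2)$, up to a scaleless term. This is the isotropic soft correction of Ref.~\cite{Rebhan}, and we leave it out of the hard mass. For $\omega\ne0$ the momentum integral has no pole at $d=3$, and we write it as
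\begin{equation}
{|\omega|\over4\pi}\,\varphi_\alpha(\lambda),\qquad \lambda={M\over|\omega|}<2,\qquad E=\sqrt{1+\lambda^2}.
\end{equation}
In the rest of this section we set $|\omega|=1$.

We first take ${\bm k}$ along the field, so that $k_z=i\lambda$. The continuation from real $k_z$ is made on the contour ${\rm Im}\,p_z=\lambda/2$, where $x$ and $y$ have positive real parts. The transverse integral of $1/[(p_\perp^2+x_1)(p_\perp^2+x_2)]$ is $\ln(x_1/x_2)/[4\pi(x_1-x_2)]$. After exchanging $p_z\leftrightarrow-q_z$ in the logarithms of $y$ and $y+\lambda^2$, we have
\begin{equation}
\varphi_\parallel=\int{dp_z\over2\pi}\left[R_0\ln x+R_M\ln(x+\lambda^2)\right],
\end{equation}
with a principal value at $x=y$. The coefficients and their partial fractions are
\begin{align}
R_0&=-1+c\left[\lambda^2-{(x+y)^2\over x-y}-2k_zp_zq_z^2\right]=-1-{4\over x-y}-{2k_zp_z\over x},\nonumber\\
R_M&=-1-c\left[\lambda^2+{(x+y-2\lambda^2)^2\over x-y}+2k_zp_z^2q_z\right]\nonumber\\
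&=-1-\left({4-5\lambda^2\over4-\lambda^2}\right)^2{4\over x-y}+{2k_zp_z\over x}-\sum_\pm{i\lambda^3\over(2\pm\lambda)^2}\left({1\over p_z\pm i}+{1\over q_z\mp i}\right).
\end{align}
The terms $p_z/x$ are odd and drop out, and the constants give $-1-E$ in dimensional regularization. For the other terms, $\int(dp_z/2\pi)\ln(p_z^2+E^2)/(p_z-ir)$ equals $i\ln(E+r)$ if the pole is above the contour and $-i\ln(E-r)$ if it is below. Hence
\begin{equation}
\varphi_\parallel=-1-E-{2\over\lambda}\artanh{\lambda\over2}-{2\over\lambda}\left({4-5\lambda^2\over4-\lambda^2}\right)^2\artanh{\lambda\over2E}
+\sum_\pm{\pm\lambda^3\over(2\pm\lambda)^2}\ln\left(1\pm{\lambda\over1+E}\right).
\label{phipar}
\end{equation}

We next take ${\bm k}$ across the field, so that $x=y$ and $k_\perp^2=-\lambda^2$. With a Feynman parameter each transverse bubble becomes $(4\pi)^{-1}\int_0^1dv/(p_z^2+e^2)$. For the mixed bubble $e^2=1+\lambda^2v^2$. For the other two $e^2=1+\lambda^2r/4$ with $r=v^2+\beta$, where $\beta=-1$ for two massless lines and $\beta=3$ for two massive ones. We use
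\begin{equation}
\int{dp_z\over2\pi}{\{1,\ x^{-1},\ x^{-2}\}\over p_z^2+e^2}=\left\{{1\over2e},\ {1\over2e(1+e)},\ {2+e\over4e(1+e)^2}\right\}
\end{equation}
and write $D_p$ as an integral over the squared mass. This gives
\begin{equation}
\varphi_\perp=-1-E-{\lambda^2\over2}\int_1^E{(2+e)\,de\over(1+e)^2}+\int_0^1{2\lambda^2\,dv\over1+\sqrt{1+\lambda^2v^2}}-\sum_{\beta=-1,3}\int_0^1dv\,Q_\beta,
\end{equation}
where
\begin{equation}
Q_\beta={1\over e}+{\lambda^2\over2r}+\left({1\over e}-1\right)\left({4\over r}+{4\over r^2}\right)
={1\over e}+{2\over\beta}{\partial\over\partial v}{v(e-1)\over r}+\left(4+{2\over\beta}-{\lambda^2\over2}\right)\left({1\over e}-1\right){1\over r}.
\end{equation}
The substitution $w=v/e$ turns $dv/(re)$ into $dw/(w^2+\beta)$, and all the integrals are then elementary:
\begin{align}
\varphi_\perp={}&-2-{8\over3}(E-1)-{2\over\lambda}\left(\artanh{\lambda\over2}+\artanh{\lambda\over2E}\right)+2\lambda\arsinh\lambda-{\lambda^2\over2}\ln{1+E\over2}\nonumber\\
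&-\left(1-{\lambda^2\over4}\right)\ln\left(1-{\lambda^2\over4}\right)+{28-3\lambda^2\over6\sqrt3}\left[\arctan(\sqrt3E)-{\pi\over3}\right].
\label{phiperp}
\end{align}

For small $\lambda$,
\begin{equation}
\varphi_\parallel=-4+{11\over6}\lambda^2-{37\over30}\lambda^4+O(\lambda^6),\qquad
\varphi_\perp=-4+{11\over6}\lambda^2-{103\over120}\lambda^4+O(\lambda^6).
\label{series}
\end{equation}
The first two coefficients are the ones required by $\cA_G$ and by the Yang--Mills beta function. As a check on the integrations, expanding the off-shell expression (\ref{Xoff}) directly gives the fourth-order term $17k^4/120+3\lambda^2k_z^2/8-\lambda^4$. On shell this reproduces both quartic coefficients.

\section{Color screening mass}

We first evaluate the fixed-order mass (\ref{strict}). At $B=0$, Eq.~(\ref{finite}) gives $F_{++}=T^2(1-12\xi^2)/(32\pi^2)$ and $F_{12}=T^2(1-24\xi^2)/(96\pi^2)$. Together with (\ref{glue}) and (\ref{Az}), these reproduce the known mass parameter at zero and finite density~\cite{Braaten,Vuorinen}.

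For a weak field we need (\ref{reduction}) at order $b^2$, where the weight in the last term becomes $s_3(s_1^2+s_2^2)/\Delta^2$. Let $\omega_1=|p_0|$, $\omega_2=|q_0|$, $\omega_3=|p_0-q_0|$ and $\Omega=\omega_1+\omega_2+\omega_3$. The factor $(4\pi)^{-5}\Delta^{-5/2}$ is the integral over five-dimensional space of a product of three heat kernels. Doing the proper-time integrals first gives
\begin{equation}
\int d^3s\,{s_3s_1^2\over\Delta^{5/2}}e^{-\sum_is_i\omega_i^2}={2\pi\over3\omega_1}\int_0^\infty dr\,(1+\omega_2r)e^{-\Omega r}={2\pi\over3}{\Omega+\omega_2\over\omega_1\Omega^2}.
\end{equation}
The term $L_1L_2/2$ cancels the large-frequency tail of this expression in any $d$. We have $\Omega=2\omega_3$ when $p_0q_0<0$, and $\Omega=2\omega_>$ when $p_0q_0>0$, where $\omega_>$ and $\omega_<$ are the larger and the smaller of $\omega_1$ and $\omega_2$. The two terms thus combine into
\begin{equation}
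G={b^2T^2\over96\pi^2}\left[\sum_{p_0q_0<0}{1\over2\omega_3^2}-\sum_{p_0q_0>0}\left({1\over2\omega_>^2}+{\omega_<\over4\omega_>^3}\right)\right],
\label{G}
\end{equation}
whose second derivatives converge absolutely. For equal Matsubara indices, the part even in $|\delta|$ is the average over the two orderings.

The first sum has $2l$ terms with $\omega_3=2\pi Tl$. The second has $2n+1$ terms with $\omega_>=2\pi T\bar n$, where $\bar n=n+\frac12\pm\xi$, and their $\omega_<$ add up to $2\pi T(\bar n^2+\frac14-\xi^2)$. In terms of the Hurwitz functions $Z_n^\pm=\zeta(n,\frac12+\xi)\pm\zeta(n,\frac12-\xi)$,
\begin{equation}
G_{++}=-{b^2\left[6Z_3^+-3\xi Z_4^-+(\frac34-3\xi^2)Z_5^+\right]\over1536\pi^6T^2},\qquad
G_{12}={b^2\left[\frac32(Z_3^+-\xi Z_4^-)-6\zeta(3)\right]\over1536\pi^6T^2}.
\end{equation}
The remaining terms of (\ref{reduction}) follow from $J=J_0+b^2Z_3^+/(384\pi^4T^2)$, and the one-loop terms from $\kappa_\alpha=1/3-n_\alpha u^2/9+O(u^4)$, with $n_\parallel=1$ and $n_\perp=2$. The leading magnetic shifts are
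\begin{align}
\delta\cA_f&={b^2Z_3^+\over96\pi^4T^2},\qquad \delta z_\alpha^f=-{n_\alpha b^2Z_5^+\over1536\pi^6T^4},\qquad \nu=-\sum_f{q_fB\,Z_2^-\over48\pi^3T},\nonumber\\
\delta\cB_f&={b^2\over3072\pi^6T^2}\left\{C_F\left[28Z_3^+-36\xi Z_4^--(3-12\xi^2)Z_5^+\right]+2N_c\left[Z_3^++3\xi Z_4^--12\zeta(3)\right]\right\}.
\label{weak}
\end{align}
At zero density this gives
\begin{equation}
m_\alpha^2(B)-m_\alpha^2(0)={7\zeta(3)g^2\over48\pi^4T^2}\sum_f(q_fB)^2\left[1+{g^2\over16\pi^2}r_\alpha\right]+O(B^4),
\end{equation}
\begin{equation}
r_\alpha=N_c\left({11\over3}\ell_g-{4\over21}\right)-{2N_f\over3}(\ell_g+4\ln2-1)+C_F\left(14-{93\zeta(5)\over14\zeta(3)}\right)+n_\alpha(2N_c+N_f){31\zeta(5)\over42\zeta(3)}.
\end{equation}
The prefactor is the weak-field result of Ref.~\cite{Huang}. For $N_c=N_f=3$ and $\Lambda=2\pi T$ one has $r_\parallel\simeq10.6$ and $r_\perp\simeq16.3$. Their sign agrees with the numerical finding of Ref.~\cite{Haque}.

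The order-$b^2$ term of $F(a,a)$ is the exchange correction to the magnetic susceptibility, which was recently calculated at finite density in Ref.~\cite{Ferreira}. At $a=0$, with the frequencies in (\ref{G}) cut off at $\Lambda/2$, we find it to be $-b^2[12\ell_g+80\ln2-14\zeta(3)]/(6144\pi^4)$. Up to a scheme-dependent rational constant, this agrees with the Abelian part of the two-loop spatial gauge coupling in Eq.~(2.37) of Ref.~\cite{Laine}. This checks (\ref{reduction}) independently.

For a strong field, $b\gg T^2$, we drop exponentially small terms. The integrals over $u$ reduce by partial integration to the analytically continued Mellin transform $Y(w)=\int_0^\infty du\,u^{w-1}\coth u=2^{1-w}\Gamma(w)\zeta(w)$. Up to $O(\epsilon)$,
\begin{equation}
Y(1+\epsilon)={1\over\epsilon}-\ln2,\qquad 3Y(\epsilon-1)={1\over\epsilon}-\ln2+{7\over2}-\cC,\qquad \cC=\gamma_E+12\zeta'(-1)+{5\over2}\simeq1.092 .
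\end{equation}
In particular $\int du\,u^{\epsilon-1}\kappa_\parallel=(1+\epsilon)Y(1+\epsilon)/3$ and $\int du\,u^{\epsilon-1}\kappa_\perp=(1-5\epsilon/2)Y(\epsilon-1)$. These account for the $n=0$ term of (\ref{h}). The other terms see only the large-$u$ tails, $\kappa_\parallel\to0$ and $\kappa_\perp\to-1/(2u)$. Therefore
\begin{equation}
\cA_f={b\over4\pi^2},\qquad z_\parallel^f={1\over24\pi^2}\ln{\Lambda^2e^{\gamma_E}\over2b},\qquad
z_\perp^f=z_\parallel^f-{\cC\over24\pi^2}-{J_0\over b},\qquad \nu=-i\sum_f{\mu_f\sgn q_f\over4\pi^2}.
\label{strong1}
\end{equation}

In the exchange graph (\ref{F}) the term with two LLL lines vanishes, so at least one quark line is the short-ranged $\cN_H$. We split each of the other lines into its vacuum part and its on-shell thermal part. There are three kinds of medium-dependent terms.

In the first, an LLL line is thermal and the gluon is not. The vacuum self-energy is $(\gamma\cdot p)_\parallel$ times a function regular at $p_\parallel^2=0$, so the trace vanishes on shell.

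In the second, only the gluon is thermal, and it multiplies the vacuum quark loop
\begin{equation}
H(k)={1\over16\pi^2}\int{ds_1ds_2\over s}\,e^{-\eta k_\parallel^2-\rho k_\perp^2}\left[{b\cosh(u_1-u_2)\over s\sinh u}(1-\eta k_\parallel^2)+{b^2\over\sinh^2u}(1-\rho k_\perp^2)\right].
\end{equation}
The zero-field part is proportional to $k^2$ and can be subtracted. On the light cone, $16\pi^2H=b\,H_0+H_1k_\perp^2+O(k_\perp^4/b)$, where
\begin{align}
H_0&=\int_0^\infty du\left({1\over\sinh^2u}-{1\over u^2}\right)=-1,\nonumber\\
H_1&=\int_0^\infty du\left[{3\coth u\over4u^2}-{1\over u^3}+{1\over\sinh^2u}\left({5\over4u}+{u\over6}-\coth u\right)\right]\nonumber\\
&=\lim_{\epsilon\to0}\left[{1+\epsilon\over6}Y(1+\epsilon)-{2-7\epsilon\over4}Y(\epsilon-1)\right]={\cC+1\over6}.
\end{align}
The $\delta^2$ terms of $\sum_k1/k^2$ and $\sum_kk_\perp^2/k^2$ are $\delta^2/(8\pi^2)$ and $-T^2\delta^2/6$.

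In the third, both an LLL line and the gluon are thermal. At $t_1=1$, the integrals over $p_\perp$ and $s_2$ give $(b/4\pi)\int ds_2\,e^{-2bs_2}=1/(8\pi)$ to leading order in $1/b$, and the numerator is $-p_\parallel\!\cdot k_\parallel$. The longitudinal sum-integral of $p_0/p_\parallel^2$ is $-a_1/(2\pi)$, and $\sum_kk_0/k^2=T^2\delta/6+\cdots$. Adding the term with $1\leftrightarrow2$ gives $T^2\delta^2/(96\pi^2)$.

To this accuracy $F$ depends only on $\delta$. Hence $F_{++}=0$, and
\begin{equation}
\cB_f=N_c\left[{b\over32\pi^4}-{(5-\cC)T^2\over144\pi^2}\right]+O(T^4/b).
\label{strong2}
\end{equation}
Keeping only LLL propagators in (\ref{F}) would miss this result entirely.

We can now join the two calculations. At $M=0$, Eq.~(\ref{Xoff}) is the Yang--Mills polarization and gives $\cA_G$ and $z_G$. Its term of order $M^2$ at ${\bm k}=0$ is
\begin{equation}
M^2\sum_p\left({4\omega^2\over p^6}-{1\over p^4}\right)=(3-d)M^2\sum_p{1\over p^4}={M^2\over8\pi^2}.
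\end{equation}
Multiplied by $g^2N_c$, this equals the leading term of $g^4\sum_f\cB_f$ in (\ref{strong2}), which confirms that gluons of momentum $\sqrt b$ add nothing at this order. It also shows that the first two terms of (\ref{series}) are the ones already contained in (\ref{strict}). Adding the others gives our main result,
\begin{equation}
m_\alpha^2=g^2\cA+g^4\left(\cB-\cA z_\alpha-\nu^2\delta_{\alpha\perp}\right)+g^2N_cT^2\,\Phi_\alpha\!\left({M\over2\pi T}\right),\qquad
\Phi_\alpha(\lambda)=\sum_{l=1}^\infty l\left[\varphi_\alpha\!\left({\lambda\over l}\right)+4-{11\lambda^2\over6l^2}\right],
\label{main}
\end{equation}
with $\varphi_\alpha$ given by (\ref{phipar}) and (\ref{phiperp}). The terms of the sum fall as $l^{-3}$.

For $b\lesssim T^2$ the last term of (\ref{main}) is of order $g^6$. For $M\sim T$ it is as large as the rest of the next-to-leading correction, and the other coefficients may then be taken from (\ref{strong1}) and (\ref{strong2}), so that no integral remains. By the power counting of Sec.~\ref{sec:resum}, the neglected hard terms are of relative order $g^4$, up to logarithms, as long as $M/(4\pi T)$ stays below one by a fixed amount. At $M=4\pi T$ the pole reaches the threshold for two excitations with frequencies $\pm2\pi T$, and the functions $\Phi_\alpha$ are singular.

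Expanding $\Phi_\alpha$ gives the leading strong-field term at every order beyond $g^4$. The first of these is of three-loop order,
\begin{equation}
\left\{m_\parallel^2,\ m_\perp^2\right\}_{g^6}\simeq-\left\{{37\over30},\ {103\over120}\right\}{\zeta(3)N_cg^6\over256\pi^8T^2}\Big(\sum_f|q_fB|\Big)^2 .
\end{equation}
At $M=2\pi T$ the closed forms give $\Phi_\parallel\simeq-1.1$ and $\Phi_\perp\simeq-0.7$. In the same units the leading thermal gluon contribution is $+1/3$.

Finally we consider the sign of the splitting. At zero density and order $g^4$,
\begin{equation}
m_\perp^2-m_\parallel^2={g^4\cA\over2\pi}\sum_f\int_0^\infty ds\,h(s)\left[\kappa_\parallel(u)-\kappa_\perp(u)\right].
\end{equation}
Here $h>0$ by (\ref{h}) and $\cA>0$ by (\ref{Az}). From (\ref{kappa}),
\begin{equation}
6u\sinh^3u\,(\kappa_\parallel-\kappa_\perp)=(2u^3+9u)\sinh u-12u^2\cosh u+{3\over4}(\cosh3u-\cosh u).
\end{equation}
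For even $n$, the coefficient of $u^n/n!$ on the right is $2n(n-1)(n-8)+9n+3(3^n-1)/4$, and odd powers are absent. This coefficient vanishes for $n=0,2,4$, equals $480$ for $n=6$, and is positive for $n\ge8$. Hence $m_\perp>m_\parallel$ at this order for every nonzero field. The restriction to zero density cannot be dropped, because $Z_5^+$ in (\ref{weak}) changes sign near $\mu_f\simeq T$. Lattice simulations find an anisotropy of this sign in the magnetic channel but do not resolve one in the electric channel~\cite{Bonati}.

At zero density the long-distance Debye mass follows by adding to $m_\alpha$ the known soft term $(N_cg^2T/4\pi)[\ln(m_\alpha/g^2T)+{\rm const}]$, whose constant is nonperturbative~\cite{Rebhan,Arnold}. The static part of (\ref{Xon}) shows that this term keeps its form when $M\sim T$. It does not affect the splitting at the order considered.

\section{Summary}

We have calculated the hard color screening masses at next-to-leading order from zero field into the region $g^2|q_fB|\sim T^2$, where the fixed-order expansion fails. The anomaly equation determines all the quark-loop vertices needed there, and the resulting gluon loop can be done in closed form for each Matsubara frequency. Within the fixed-order part we reduced the exchange graph to one scalar integral, obtained its weak- and strong-field limits analytically, and proved that screening is stronger across the field at zero density.

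The calculation assumes massless quarks and weak coupling, with $T$ above the scales of confinement and magnetic catalysis. It does not cover $M\ge4\pi T$. We have not integrated (\ref{finite}) numerically at intermediate fields, and so have not compared it point by point with Ref.~\cite{Haque}.

\end{document}
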